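\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\db}{\overline\partial}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
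\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The sharp Lorentz exponent]{The sharp Lorentz exponent in unique continuation for $|\overline\partial u|\leq V|u|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\mathbb C^n$ be a domain, $n\geq2$, and let $u:\Omega\to\mathbb C^m$ be a $W^{1,1}_{\mathrm{loc}}$ solution of $|\overline\partial u|\leq V|u|$. We prove strong unique continuation when $V$ is locally in the Lorentz space $L^{2n,4n}$, which is strictly larger than the critical Lebesgue space $L^{2n}$. The index $4n$ is sharp: for every $q>4n$ and $m\geq n+1$ there is a smooth counterexample with $V\in L^{2n,q}$. For $m=1$ it is enough that $V$ be locally in $L^{2n,\infty}$.
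\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{defn}
A function $u\in L^1_\loc(\Om)$, with $\Om\subset\R^d$ open, is \emph{flat at $z_0\in\Om$} if $\int_{B(z_0,r)}|u|=O(r^N)$ as $r\to0$, for every $N$.
\end{defn}

By H\"older's inequality, flatness follows from vanishing to infinite order in the $L^p$ sense for any $p\geq1$. We measure potentials $V\geq 0$ in the Lorentz spaces $L^{d,q}$, with $d=2n$. If $V^*$ is the decreasing rearrangement of $V$, then
\[
\|V\|_{L^{d,q}}^q=\int_0^\infty\big(y^{1/d}V^*(y)\big)^q\,\frac{dy}y\approx\int_0^\infty\big(\la^d\,|\{V>\la\}|\big)^{q/d}\,\frac{d\la}\la ,
\]
with the usual change for $q=\infty$. These spaces increase strictly with $q$, and $L^{d,d}=L^d$. Our main result identifies the value of $q$ at which the strong unique continuation property (SUCP) is lost for the inequality
\begin{equation}\label{ineq}
|\db u|\leq V|u|\quad\text{a.e.}
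\end{equation}

\begin{thm}\label{main}
Let $n\geq2$ and let $\Om\subset\C^n$ be a domain.
\begin{enumerate}[(i)]
\item Let $m\geq1$ and $V\in L^{2n,4n}_\loc(\Om)$. A solution $u\in W^{1,1}_\loc(\Om,\C^m)$ of \eqref{ineq} that is flat at one point vanishes identically.
\item Let $m\geq n+1$ and $q>4n$. There is a map $u\in C^\infty(\C^n,\C^m)$, flat at $0$ and with no other zero, that satisfies \eqref{ineq} with $V\in L^{2n,q}(\C^n)$.
\item For $m=1$, statement (i) holds for all $V\in L^{2n,\infty}_\loc(\Om)$.
\end{enumerate}
\end{thm}

Part (i) is deduced from a criterion that asks only for square integrability on each annulus $A_j=\{e^{-j-1}<|z-z_0|<e^{-j}\}$.

\begin{thm}\label{general}
Let $n\geq2$, $m\geq1$, let $\Om\subset\C^n$ be a domain and $z_0\in\Om$. Let $u\in W^{1,2}_\loc(\Om,\C^m)$ satisfy \eqref{ineq} with $V\in L^2_\loc(\Om)$. Suppose that for some $0\leq a<\frac14$ and some $j_0$,
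\begin{equation}\label{theta}
\sum_{j\geq j_0}\theta_j^2<\infty,\qquad\text{where}\quad\theta_j=\int_{A_j}\big(|z-z_0|V-a\big)_+^2\,\frac{dz}{|z-z_0|^{2n}} .
\end{equation}
If $u\not\equiv0$, there is a constant $C$ such that $\int_{B(z_0,r)}|u|\geq r^C$ for all small $r$.
\end{thm}

SUCP for \eqref{ineq} with bounded $V$ and $n=1$ was used by Bell and Lempert \cite{BL} in their reflection principle. Still for $n=1$, Pan and Zhang \cite{PZ23} proved it for $V\in L^2_\loc$, and Tang and He \cite{TH} lowered the regularity required of $u$. The paper \cite{PZ23} also proves unique continuation from open sets for $V\in L^2_\loc$ in all dimensions. For $n\geq2$, Shi \cite{Shi} obtained SUCP for $V\in L^q_\loc$ with $q\geq 2(2n)^2-1$, and asked whether $q=2n$ suffices. No smaller Lebesgue exponent is possible, because of $u=\exp(-|z|^{-\ve})$. Pan and Zhang \cite{PZ25,PZ24} treated all $q>2n$, and $q=2n$ when $m=1$ or $n=2$, for $u\in W^{1,2n+\ve}_\loc$. They also treated $V=C/|z|$, with $C$ arbitrary if $m=1$ and $C<\frac14$ if $m\geq2$. The strongest result known to us is the recent theorem of Shao, Shi and Wu \cite{SSW}: SUCP holds for $u\in W^{1,2}_\loc$ and $V\in L^{2n}_\loc=L^{2n,2n}_\loc$, for all $n$ and $m$. Theorem~\ref{main} doubles the second index, admits $W^{1,1}_\loc$ solutions, and shows that no larger index works for all $m$.

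The proofs in \cite{PZ25,PZ24,SSW} restrict $u$ to the complex lines through $z_0$ and apply a planar theorem on each line. To see why (i) needs more, take $V=C|z|^{-1}1_E$, where $C$ is large and $E$ fills a fraction $j^{-b}$ of $A_j$, $b>0$. Then $V\in L^{2n,q}$ exactly when $bq>2n$. If $\frac12<b\leq1$, part (i) applies, although $E$ can be arranged to contain infinitely many whole annuli of almost every line through the origin. The restrictions of $V$ then violate the hypotheses of the planar theorems for vector-valued maps.

Our proof couples the different lines. To each circle $\{e^{i\vt}z\}$ we attach a real winding number $\nu$, which equals the degree when $u$ is a homogeneous polynomial map. A flat solution must have unbounded mean winding number as $|z|\to0$. A circle on which $\nu$ is far from $\Z$ carries Fubini--Study energy, and this energy pushes $\nu$ down. The Poincar\'e inequality on the sphere shows that while the mean winding number is near $k+\frac12$, such circles carry energy $\gtrsim1/k$ on average. It follows that the passage from $k$ to $k+1$ uses up an amount $\gtrsim1/k$ of the sum \eqref{theta}. Since the harmonic series diverges, only finitely many passages occur. The mean winding number thus plays the role of the frequency function of Almgren and Garofalo--Lin \cite{GL}. The gap between consecutive integers is also the source of the constant $\frac14$ in \cite{PZ25,PZ24}, and of its analogue for the Dirac operator \cite{KY}. For second-order equations, summability conditions over dyadic annuli appear in the work of Koch and Tataru \cite{KT}.

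For (ii) we glue homogeneous solutions of increasing degree, a scheme familiar from \cite{AB,Wol,PW}. The new point is the passage from degree $N$ to degree $N+1$. We spread it over at most $N$ annuli, and in each of them the potential is essentially confined to a fraction $N^{-1+\delta}$ of the directions. The polynomials that achieve this are built from Latt\`es maps.

Our results leave one range of targets undecided.

\begin{ques}
Let $2\leq m\leq n$. Does SUCP hold for $V\in L^{2n,q}_\loc$ with some $q>4n$?
\end{ques}

We write $\ip vw=\sum v_k\overline w_k$ and $|\db u|^2=\sum_j|u_{\bar z_j}|^2$, and $dz$ is Lebesgue measure. The unit sphere of $\C^n$ is $S$, and $\sigma$ is its invariant probability measure. We use the coordinates $z=e^{-t}\om$, with $t\in\R$ and $\om\in S$. The symbols $\lesssim$ and $\approx$ denote inequality and comparability up to constants, whose dependence is specified where it matters.

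\section{The logarithm of a solution}

In this section $n\geq1$. For $0<\ve\leq1$ put $\rho=|u|^2+\ve^2$ and $\varphi=\frac12\log\rho$. Define a real $1$-form $\alpha$ and a Hermitian form $H$ on $\C^m$ by
\[
d\varphi+i\alpha=\frac{\ip{du}u}\rho,\qquad H(v,w)=\frac{\ip vw}\rho-\frac{\ip vu\ip uw}{\rho^2}.
\]
Then $H(v):=H(v,v)$ satisfies $0\leq H(v)\leq|v|^2/\rho$. With $z_j=x_j+iy_j$, set
\[
\Ec=\sum_j\big(H(u_{x_j})+H(u_{y_j})\big),\qquad h=\sum_jH(u_{\bar z_j}),\qquad \mathbf b=\Big(\frac{2\ip{u_{\bar z_j}}u}\rho\Big)_{j=1}^n .
\]
We regard $\mathbf b$ as a real vector field on $\R^{2n}$. Inequality \eqref{ineq} gives $h\leq V^2$ and $|\mathbf b|\leq2V$. All these objects depend on $\ve$, which we display only when needed. The function $\Ec$ is the energy density of the map $[u:\ve]$ into $\PP^m$, and \eqref{energy} below is the classical energy identity for that map (cf.\ \cite[Section 2.2]{MS}).

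\begin{prop}\label{identities}
Let $u\in W^{1,2}_\loc$, and let $X,Y$ be smooth real vector fields. In the sense of distributions,
\begin{gather}
d\alpha(X,Y)=2\IM H(Yu,Xu),\label{dalpha}\\
\sum_jd\alpha(\pa_{x_j},\pa_{y_j})=\Ec-4h,\label{energy}\\
\Delta\varphi=\Ec-4h+\dv\mathbf b.\label{laplace}
\end{gather}
\end{prop}

\begin{proof}
For fixed $\ve$, the vector $u/\rho$ and the coefficients of $H$ are bounded continuous functions of $u$. By approximation in $W^{1,2}_\loc$ we may therefore assume that $u$ is smooth. Since $d\rho=\ip{du}u+\ip u{du}$, differentiating $\ip{du}u/\rho$ gives
\[
i\,d\alpha(X,Y)=H(Yu,Xu)-H(Xu,Yu),
\]
which is \eqref{dalpha}. Next,
\[
4H(u_{\bar z_j})=H(u_{x_j}+iu_{y_j})=H(u_{x_j})+H(u_{y_j})-2\IM H(u_{y_j},u_{x_j}),
\]
and summing over $j$ gives \eqref{energy}. Finally, the $j$-th component of $\mathbf b$ has real part $\varphi_{x_j}-\alpha(\pa_{y_j})$ and imaginary part $\varphi_{y_j}+\alpha(\pa_{x_j})$. Taking the divergence and using \eqref{energy}, we get \eqref{laplace}.
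\end{proof}

\begin{lemma}\label{logint}
Let $u\in W^{1,2}_\loc(\Om)$ satisfy \eqref{ineq} on a domain $\Om$, with $V\in L^2_\loc(\Om)$. If $u\not\equiv0$, then $\log|u|\in L^1_\loc(\Om)$, and $\varphi_\ve$ and $\Ec_\ve$ are bounded in $L^1_\loc(\Om)$ uniformly in $\ve$.
\end{lemma}

\begin{proof}
Let $B\Subset\Om$ be a ball and let $\Gamma$ be the fundamental solution of $\Delta$. By \eqref{laplace},
\begin{equation}\label{almostsh}
\Delta\varphi_\ve\geq-4V^2+\dv\mathbf b_\ve .
\end{equation}
Put $g_\ve=\Gamma*\big(4V^21_B-\dv(1_B\mathbf b_\ve)\big)$. Then $\varphi_\ve+g_\ve$ agrees a.e.\ in $B$ with a subharmonic function $s_\ve$, and
\begin{equation}\label{gdef}
|g_\ve|\leq g:=4|\Gamma|*(V^21_B)+2|\nabla\Gamma|*(V1_B)\in L^1(B).
\end{equation}
Since $s_\ve\leq|u|+g$, the mean value inequality bounds $s_\ve$ above on compact subsets of $B$, uniformly in $\ve$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hor}, either $s_{1/k}\to-\infty$ locally uniformly, or a subsequence converges in $L^1_\loc(B)$. In the first case $u=0$ a.e.\ in $B$. In the second, $\log|u|\in L^1_\loc(B)$ by monotone convergence. As $\Om$ is connected and $u\not\equiv0$, the second case holds for every ball.

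The bound for $\varphi_\ve$ follows from $\log|u|\leq\varphi_\ve\leq|u|$. The bound for $\Ec_\ve\geq0$ follows by testing \eqref{laplace} against a cutoff function.
\end{proof}

\begin{lemma}\label{regularity}
Let $u\in W^{1,1}_\loc$ satisfy \eqref{ineq}. Then $u\in W^{1,2}_\loc$ in each of the following cases:
\begin{enumerate}[(i)]
\item $n=1$ and $V\in L^3_\loc$;
\item $n\geq2$ and $V\in L^{2n,q}_\loc$ for some $q<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Calder\'on--Zygmund theory, applied to $\Delta u=4\sum\pa_{z_j}u_{\bar z_j}$, shows that $\db u\in L^p_\loc$ implies $u\in W^{1,p}_\loc$ when $1<p<\infty$.

(i) We start from $W^{1,1}_\loc\subset L^2_\loc$. By \eqref{ineq} and H\"older's inequality, $u$ lies successively in $W^{1,6/5}_\loc\subset L^3_\loc$, in $W^{1,3/2}_\loc\subset L^6_\loc$, and in $W^{1,2}_\loc$.

(ii) Here $V\in L^3_\loc$. So (i) and \eqref{laplace} apply on almost every complex line parallel to the $z_j$-axis. Drop the nonnegative energy term, integrate in the other variables, and sum over $j$. This proves \eqref{almostsh}. As in the previous proof, $\varphi_1+g_1$ is subharmonic in $B$, hence locally bounded above. Thus $|u|\lesssim e^g$ locally in $B$, with $g$ as in \eqref{gdef}.

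We use the following fact \cite[Lemma 7.20]{GT}. If $0<k<d$, and $f\geq0$ is supported in $B$ and satisfies $\int_{B(z,r)}f\leq Kr^{d-k}$ for all balls, then $\exp\big(cK^{-1}|\cdot|^{k-d}*f\big)\in L^1(B)$, with $c=c(d,k)>0$. Let $\eta>0$. Since $q<\infty$, the function $V'=V1_{B\cap\{V>\la\}}$ has $L^{d,\infty}$ norm at most $\eta$ when $\la$ is large. Hence $\int_{B(z,r)}(V')^k\leq C_d\,\eta^kr^{d-k}$ for $k=1,2$. The rest of $V1_B$ makes a bounded contribution to $g$. As $\eta$ is arbitrary, $e^g\in L^6(B)$. Therefore $u\in L^6_\loc$ and $\db u\in L^2_\loc$.
\end{proof}

\section{Winding numbers on the sphere}

Let $\pa_\vt$ be the vector field generating the rotations $z\mapsto e^{i\vt}z$, and let
\[
\Mc g(z)=\frac1{2\pi}\int_0^{2\pi}g(e^{i\vt}z)\,d\vt .
\]
Put $W=2|z|V$ and $f=2\sum\bar z_ju_{\bar z_j}$. In the coordinates $z=e^{-t}\om$, a solution of \eqref{ineq} satisfies
\begin{equation}\label{radial}
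u_t=iu_\vt-f,\qquad|f|\leq W|u|,\qquad H(f)\leq W^2 .
\end{equation}
The \emph{winding number} and the \emph{energy} of the circle through $z$ are
\[
\nu=\Mc\big(\alpha(\pa_\vt)\big),\qquad\kappa=\Mc\big(H(u_\vt)\big).
\]
Since $\Ec$ is the trace of the nonnegative quadratic form $X\mapsto H(Xu)$, we have $\kappa\leq|z|^2\Mc\Ec$. Part (iii) of the next proposition is a form of the isoperimetric inequality for loops in projective space.

\begin{prop}\label{winding}
Let $n\geq1$, and let $u\in W^{1,2}_\loc$ satisfy \eqref{ineq} on $\{0<|z|<1\}$ with $V\in L^2_\loc$. Then $\nu\in W^{1,1}_\loc$ there, and almost everywhere:
\begin{enumerate}[(i)]
\item $|\nabla\nu|\leq2(\kappa\,\Mc\Ec)^{1/2}$;
\item $\pa_t\nu\leq-2\kappa+2\big(\kappa\,\Mc H(f)\big)^{1/2}$;
\item $\kappa\geq(\nu-l)(l+1-\nu)$ for every $l\in\Z$;
\item $|\pa_t\Mc\varphi+\nu|\leq\Mc W$.
\end{enumerate}
\end{prop}

\begin{proof}
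Let $X$ be a smooth vector field commuting with $\pa_\vt$. Then $X\big(\alpha(\pa_\vt)\big)-\pa_\vt\big(\alpha(X)\big)=d\alpha(X,\pa_\vt)$. The operator $\Mc$ commutes with $X$ and annihilates $\vt$-derivatives, so \eqref{dalpha} gives
\[
X\nu=2\,\Mc\IM H(u_\vt,Xu)\in L^1_\loc .
\]
Near each circle there is an orthonormal frame of such fields. Hence $\nu\in W^{1,1}_\loc$, and (i) follows from the Cauchy--Schwarz inequality. Taking $X=\pa_t$ and using \eqref{radial}, we get $\pa_t\nu=-2\kappa-2\Mc\IM H(u_\vt,f)$, which implies (ii). Also $\varphi_t=-\alpha(\pa_\vt)-\RE\ip fu/\rho$, which implies (iv).

For (iii), fix a circle on which $u$ is of class $W^{1,2}$, and consider the loop of unit vectors $v=(u,\ve)/\sqrt\rho$ in $\C^{m+1}$. Writing $\alpha_\vt=\alpha(\pa_\vt)$, we have
\[
\ip{v'}v=i\alpha_\vt,\qquad|v'-i\alpha_\vt v|^2=H(u_\vt).
\]
Choose a periodic real function $\psi$ with $\psi'=\alpha_\vt-\nu$, and put $w=e^{-i\psi}v$. Then $|w|=1$, $\ip{w'}w=i\nu$ and $|w'-i\nu w|^2=H(u_\vt)$. By Parseval's identity the numbers $\pi_k=|\widehat w(k)|^2$ satisfy
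\[
\sum\pi_k=1,\qquad\sum k\pi_k=\nu,\qquad\sum(k-\nu)^2\pi_k=\kappa .
\]
Therefore $0\leq\sum_k(k-l)(k-l-1)\pi_k=\kappa+(\nu-l)(\nu-l-1)$.
\end{proof}

\begin{prop}\label{frequency}
Assume the hypotheses of Theorem~\ref{general}, with $z_0=0$, $\overline{B(0,1)}\subset\Om$, $j_0=0$ and $u\not\equiv0$. There is a constant $C$, independent of $\ve$, such that
\[
\bar\nu(t):=\int_S\nu(e^{-t}\om)\,d\sigma(\om)\leq C\qquad\text{for a.e. }t\geq1 .
\]
\end{prop}

\begin{proof}
Constants in this proof may depend on $n$, $a$, $u$ and $V$, but not on $\ve$, $t$ or $k$. Fix $b\in(2a,\frac12)$, let $\delta=(\frac14-b^2)^{1/2}$, and set
\[
J=\bigcup_{k=0}^\infty\big[k+\tfrac12-\delta,\ k+\tfrac12+\delta\big],\qquad F(x)=\frac1{2\delta}\,\big|J\cap(-\infty,x]\big| .
\]
The function $F\geq0$ is Lipschitz and piecewise linear, takes integer values off $J$, and satisfies $x-1\leq F(x)\leq|x|+1$. By Proposition~\ref{winding}(iii),
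\begin{equation}\label{gap}
\kappa\geq b^2\quad\text{where }\nu\in J .
\end{equation}
Define the following functions of $t>0$, the integrands being evaluated at $z=e^{-t}\om$:
\begin{align*}
\Nc&=\int_SF(\nu)\,d\sigma,& D&=\int_S1_J(\nu)\,\kappa\,d\sigma,\\
E&=\int_S|z|^2\Ec\,d\sigma,&\Theta&=\int_S(W-2a)_+^2\,d\sigma .
\end{align*}
Then $D\leq E$, $\bar\nu\leq\Nc+1$ and $\int_j^{j+1}\Theta\approx\theta_j$. We take the locally absolutely continuous representatives of $\Nc$ and $\bar\nu$. Since the $\theta_j$ are bounded and $n\geq2$, we have for $t\geq0$ and $0<r\leq1$
\begin{equation}\label{morrey}
\int_t^{t+1}\!\!\int_SW^2\,d\sigma\,dt'\lesssim1,\qquad r^{2-2n}\int_{B(0,r)}V^2\lesssim1 .
\end{equation}

\emph{Step 1: the total energy.} By \eqref{energy} and the divergence theorem, for $r=e^{-t}$,
\begin{equation}\label{stokes}
\int_{B(0,r)}(\Ec-4h)=|S|\,r^{2n-2}\,\bar\nu(t),
\end{equation}
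where $|S|$ is the area of $S$. This holds first for a.e.\ $t$, and then for all $t>0$ by continuity. Using $h\leq V^2$ and \eqref{morrey}, we obtain
\begin{equation}\label{Ebound}
\int_t^{t+1}E\lesssim r^{2-2n}\int_{B(0,r)}\Ec\lesssim\Nc(t)+1 .
\end{equation}

\emph{Step 2: the derivative of $\Nc$.} Let $g=\big(\Mc(W-2a)_+^2\big)^{1/2}$ and $c=1-2a/b>0$. By Minkowski's inequality, $(\Mc H(f))^{1/2}\leq2a+g$. Where $\nu\in J$, \eqref{gap} gives $2a\leq(1-c)\sqrt\kappa$, and then Proposition~\ref{winding}(ii) gives
\[
\pa_t\nu\leq-2c\kappa+2g\sqrt\kappa\leq-c\kappa+c^{-1}g^2 .
\]
Since $\nabla F(\nu)=(2\delta)^{-1}1_J(\nu)\nabla\nu$ a.e., it follows that
\begin{equation}\label{Nprime}
2\delta\,\Nc'\leq-cD+c^{-1}\Theta .
\end{equation}

\emph{Step 3: a lower bound for $D$.} By the $L^1$ Poincar\'e inequality on $S$ and Proposition~\ref{winding}(i), for a.e.\ $t$,
\[
\int_S|F(\nu)-\Nc|\,d\sigma\lesssim\int_S1_J(\nu)\,\big(\kappa\,|z|^2\Mc\Ec\big)^{1/2}d\sigma\leq(DE)^{1/2}.
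\]
Moreover $F(\nu)$ is an integer off $\{\nu\in J\}$, and $\sigma\{\nu\in J\}\leq b^{-2}D\leq b^{-2}(DE)^{1/2}$ by \eqref{gap}. Hence
\begin{equation}\label{quantized}
\dist(\Nc,\Z)\leq\int_S|F(\nu)-\Nc|\,d\sigma+\sigma\{\nu\in J\}\lesssim(DE)^{1/2}.
\end{equation}

\emph{Step 4: the cost of one passage.} Let $k\geq1$ be an integer. Suppose $I_k\subset(0,\infty)$ is a compact interval, of length $\ell$, on which $\Nc$ goes from $k+\frac14$ to $k+\frac34$ and stays between these values. Put $X_k=\int_{I_k}\Theta$. Integrating \eqref{Nprime} gives
\[
X_k\gtrsim1+\int_{I_k}D .
\]
Cover $I_k$ by at most $\ell+1$ unit intervals with left endpoints in $I_k$. By \eqref{Ebound}, $\int_{I_k}E\lesssim k(\ell+1)$. Since $\dist(\Nc,\Z)\geq\frac14$ on $I_k$, \eqref{quantized} yields
\[
\ell^2\lesssim\int_{I_k}D\int_{I_k}E\lesssim X_k\,k(\ell+1).
\]
Thus $X_k\gtrsim(\ell+1)/k$ if $\ell\geq1$. The same holds if $\ell<1$, because $X_k\gtrsim1$. Multiplying this bound by $X_k\gtrsim1$, we get $X_k^2\gtrsim(\ell+1)/k$. At most $\ell+2$ of the numbers $\theta_{j,k}=\int_{I_k\cap[j,j+1]}\Theta$ are nonzero, and their sum is $X_k$. So
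\begin{equation}\label{cost}
\sum_j\theta_{j,k}^2\geq\frac{X_k^2}{\ell+2}\gtrsim\frac1k .
\end{equation}

\emph{Step 5: conclusion.} By Lemma~\ref{logint} and \eqref{stokes}, $\int_0^1(E+|\bar\nu|)\,dt\lesssim1$. The Poincar\'e inequality and Proposition~\ref{winding}(i) give $\int_S|\nu-\bar\nu|\,d\sigma\lesssim E$. Hence $\int_0^1\Nc\,dt\lesssim1$. There is therefore an integer $k_0\geq1$, independent of $\ve$, such that $\Nc(t_\ve)\leq k_0$ for some $t_\ve\in(0,1)$.

Suppose that $\Nc(t)\geq K$ for some $t\geq1$ and some integer $K>k_0$. By continuity, an interval $I_k$ as in Step 4 exists for each $k_0\leq k<K$. These intervals are disjoint, because $\Nc$ has disjoint ranges on them. By \eqref{cost},
\[
\log\frac K{k_0}\leq\sum_{k=k_0}^{K-1}\frac1k\lesssim\sum_j\sum_k\theta_{j,k}^2\leq\sum_j\Big(\sum_k\theta_{j,k}\Big)^2\lesssim\sum_j\theta_j^2<\infty .
\]
This bounds $K$, and hence $\Nc$ and $\bar\nu$, independently of $\ve$.
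\end{proof}

We can now prove the uniqueness statements.

\begin{proof}[Proof of Theorem~\ref{general}]
After a translation and a dilation by an integer power of $e$, we are in the setting of Proposition~\ref{frequency}. Let $\bar\varphi(t)=\int_S\varphi(e^{-t}\om)\,d\sigma$. By Lemma~\ref{logint}, $\int_1^2|\bar\varphi|\,dt$ is bounded uniformly in $\ve$. By Proposition~\ref{winding}(iv), $\bar\varphi'\geq-\bar\nu-\int_SW\,d\sigma$. Proposition~\ref{frequency} and \eqref{morrey} then give $\bar\varphi(t)\geq-Ct$ for $t\geq2$, with $C$ independent of $\ve$. Apply Jensen's inequality and let $\ve\to0$ along a sequence. We obtain
\[
\int_S|u(e^{-t}\om)|\,d\sigma(\om)\geq e^{-Ct}\qquad\text{for a.e. }t\geq2 ,
\]
and the theorem follows by integration in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemma~\ref{regularity}, $u\in W^{1,2}_\loc$. It remains to verify \eqref{theta} at the point $z_0$ where $u$ is flat, say with $a=\frac18$. Fix a ball $B\Subset\Om$ centered at $z_0$, and let $\mu(\la)=\la^d|\{z\in B:V>\la\}|$. The condition $V\in L^{d,2d}(B)$ says that $\mu\in L^2(d\la/\la)$. For small $r$ put
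\[
\Psi(r)=r^{-d}\int_{B(z_0,r)}(rV-a)_+^2\leq2r^{-d}\int_a^\infty\la\,|\{z\in B:V>\la/r\}|\,d\la=2\int_a^\infty\la^{1-d}\mu(\la/r)\,d\la .
\]
Since $d>2$, Minkowski's integral inequality shows that $\Psi\in L^2(dr/r)$ near $0$. Finally $\theta_j\lesssim\Psi(r)$ whenever $e^{-j}\leq r\leq e^{1-j}$. So \eqref{theta} holds.
\end{proof}

For scalar functions the term $H(f)$ disappears as $\ve\to0$. It is then enough to work on one line at a time, as in \cite{PZ25,PZ24}.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
We may assume that $u$ is flat at $0$ and that $\overline{B(0,1)}\subset\Om$. We have $V\in L^3(B(0,1))$ and $\int_{B(0,r)}V\lesssim r^{2n-1}$, so $\int_0^k\int_SW\,d\sigma\,dt\lesssim k$ for integers $k\geq1$. Flatness gives $\int_0^\infty\int_Se^{Nt}|u|\,d\sigma\,dt<\infty$ for all $N$. By Fubini's theorem and Fatou's lemma, the following holds for a.e.\ $\om\in S$. The function $v(\zeta)=u(\zeta\om)$ is a $W^{1,1}_\loc$ solution of \eqref{ineq} on the punctured unit disc, with potential $V(\zeta\om)\in L^3_\loc$, and on this disc
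\begin{equation}\label{slice}
\liminf_{k\to\infty}\frac1k\int_0^k\Mc W\,dt<\infty,\qquad\int_0^\infty e^{Nt}\Mc|v|\,dt<\infty\quad\text{for all }N .
\end{equation}

Suppose that $v\not\equiv0$. By Lemma~\ref{regularity}(i), we may apply Lemma~\ref{logint} and Proposition~\ref{winding} to $v$. From now on $\varphi$, $\nu$, $H$ and $f$ refer to $v$, and $C$ is independent of $\ve$ and $k$. The function $\Mc\varphi$ is bounded in $L^1(1,5)$ uniformly in $\ve$. So each of the intervals $(1,2)$, $(3,4)$, $(4,5)$ contains a point where $|\Mc\varphi|\leq C$. Integrating Proposition~\ref{winding}(iv) between the first two points, we find $t_\ve\in(1,4)$ with $\nu(t_\ve)\leq C$. Since $m=1$, Proposition~\ref{winding}(ii) gives
\[
\pa_t\nu\leq\tfrac12\Mc H(f),\qquad H(f)=\frac{\ve^2|f|^2}{\rho^2}\leq W^2\frac{\ve^2|v|^2}{(|v|^2+\ve^2)^2}.
\]
The last expression tends to $0$ in $L^1_\loc$ by dominated convergence. Hence, for fixed $k\geq6$ and small $\ve$, we have $\nu\leq C+1$ on $[4,k]$. Integrating Proposition~\ref{winding}(iv) from the third point, we get $\Mc\varphi\geq-Ck-\int_0^k\Mc W\,dt$ on $[5,k]$. Jensen's inequality and the limit $\ve\to0$ now give
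\[
\Mc|v|\geq\exp\Big(-Ck-\int_0^k\Mc W\,dt\Big)\qquad\text{a.e. on }[k-1,k].
\]
This contradicts \eqref{slice}. So $u=0$ a.e.\ on $B(0,1)$.

Thus $u$ vanishes near each point where it is flat, and in fact on every ball $B\Subset\Om$ centered at such a point. Since $\Om$ is connected, $u\equiv0$.
\end{proof}

\section{Latt\`es maps and counterexamples}

Throughout this section $n\geq2$. We first construct a sequence of polynomials in which each member is much smaller than some other member, except on a small set.

\begin{prop}\label{polys}
Let $0<\delta<1$. For every large $N$ there are $T\leq N$ homogeneous polynomials $p_0,\dots,p_{T-1}$ on $\C^n$, of a common degree $N'\leq N/2$ and with no common zero on $S$, such that the functions
\[
w_j=\frac{|p_j|}{\max_l\,e^{-|j-l|}|p_l|}:S\to[0,1]
\]
satisfy $\int_Sw_j\,d\sigma\leq N^{-1+\delta}$ for all $j$.
\end{prop}

\begin{proof}
\emph{Step 1: cells on a torus.} Let $\mathbb T=\C/(\Z+i\Z)$, let $\|x\|$ be the distance from $x$ to $0$ in $\mathbb T$, and let $\wp:\mathbb T\to\PP^1$ be the Weierstrass function. The chordal distance $\varrho$ on $\PP^1$ is defined by
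\begin{equation}\label{chordal}
|\ip\xi{\xi'}|^2=|\xi|^2|\xi'|^2\big(1-\varrho([\xi],[\xi'])^2\big),\qquad\xi,\xi'\in\C^2\setminus\{0\}.
\end{equation}
Let $\varsigma$ be the Weierstrass sigma function, an entire function whose zeros are simple and lie exactly at the lattice points. The classical formula $\wp(x)-\wp(y)=-\varsigma(x+y)\varsigma(x-y)/(\varsigma(x)\varsigma(y))^2$ (see \cite[Chapter XX]{WW}) gives
\begin{equation}\label{wpdist}
\varrho(\wp(x),\wp(y))=\frac{|\wp(x)-\wp(y)|}{\sqrt{1+|\wp(x)|^2}\sqrt{1+|\wp(y)|^2}}\approx\|x-y\|\,\|x+y\|,
\end{equation}
because $|\varsigma|^2\sqrt{1+|\wp|^2}$ is continuous and positive on the closed unit square.

Let $R\geq2$ be an integer and $M=R^2$. Divide $\mathbb T$ into the $M$ standard squares of side $1/R$, with vertices $x_0,\dots,x_{M-1}$. Put $\varrho_i(x)=\varrho(\wp(x),\wp(x_i))$ and
\[
U_i=\Big\{x\in\mathbb T:\ \varrho_i(x)\leq\min_l\varrho_l(x)+\frac1M\Big\}.
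\]
We claim that $U_i$ meets at most $C_0$ squares, where $C_0$ is an absolute constant. Let $x\in U_i$, and let $r_1\leq r_2$ be the two numbers $\|x\pm x_i\|$. Then $\|2x\|\leq2r_2$. A vertex $x_l$ nearest to $x$ satisfies $\|x-x_l\|\leq1/R$ and $\|x+x_l\|\leq2r_2+1/R$. By \eqref{wpdist}, $r_1r_2\lesssim r_2/R+1/R^2$ with an absolute constant. Hence $r_1\lesssim1/R$, which proves the claim.

Fix $R$ so large that $C_0\leq M^{\delta/2}$. For a uniformly distributed $x\in\mathbb T$, the squares containing $x,Rx,R^2x,\dots$ are independent and uniformly distributed, since they are given by the base $R$ digits of $\RE x$ and $\IM x$. So for all $i_0,\dots,i_{K-1}$,
\begin{equation}\label{indep}
\big|\{x\in\mathbb T:\ R^kx\in U_{i_k}\text{ for }0\leq k<K\}\big|\leq(C_0/M)^K\leq M^{-K(1-\delta/2)} .
\end{equation}

\emph{Step 2: the polynomials.} The function $\wp(R^kx)$ is even and elliptic of order $2M^k$. It is therefore a rational function of $\wp(x)$ of degree $M^k$, a Latt\`es map when $k\geq1$ (see \cite{Mil}). Let $\Phi_k:\C^2\to\C^2$ be a homogeneous lift of degree $M^k$, vanishing only at $0$. Let $\xi_i\in\C^2$ be a unit vector with $[\xi_i]=\wp(x_i)$.

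Let $K$ be the largest integer with $N':=4K^2M^{K+2}\leq N/2$. Then $M^K\gtrsim N/\log^2N$, with a constant depending on $M$. For $0\leq j<M^K$, write $j=\sum_{k=0}^{K-1}i_kM^{K-1-k}$ with $0\leq i_k<M$, and define
\[
p_j(z)=\prod_{k=0}^{K-1}\big\langle\Phi_k(z_1,z_2),\,\xi_{i_k}\big\rangle^{4KM^{K-k+2}} .
\]
This is a nonzero homogeneous polynomial of degree $N'$.

Let $\om\in S$ with $[\om_1:\om_2]=\wp(x)$, and suppose that $y=R^kx\notin U_{i_k}$ for some $k<K$. Let $l$ minimize $\varrho_l(y)$. Then $\varrho_{i_k}(y)>\varrho_l(y)+1/M$, so
\[
1-\varrho_{i_k}(y)^2\leq1-\varrho_l(y)^2-M^{-2}\leq e^{-M^{-2}}\big(1-\varrho_l(y)^2\big).
\]
Let $j'$ be obtained from $j$ by replacing the digit $i_k$ by $l$. Then $|j-j'|<M^{K-k}$, and $p_j$ and $p_{j'}$ differ only in the $k$-th factor. By \eqref{chordal},
\[
|p_j(\om)|\leq e^{-2KM^{K-k}}|p_{j'}(\om)|\leq e^{-KM}e^{-|j-j'|}|p_{j'}(\om)| .
\]
Thus $w_j(\om)\leq e^{-KM}\leq M^{-K}$, whatever further polynomials are added to the list.

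The map $\om\mapsto[\om_1:\om_2]$ sends $\sigma$ to the normalized area of $\PP^1$, and $\wp$ is Lipschitz and onto. By \eqref{indep}, the remaining $\om$ therefore form a set of measure $\lesssim M^{-K(1-\delta/2)}$. For large $N$ we conclude that $\int_Sw_j\,d\sigma\leq N^{-1+\delta}$ for $0\leq j<M^K$.

\emph{Step 3: removing common zeros.} Append to the list the $n$ polynomials $\eta z_1^{N'},\dots,\eta z_n^{N'}$, where $\eta>0$. Then $T=M^K+n\leq N$, and there is no common zero on $S$. Since $p_0\neq0$ a.e., the $n$ new functions $w_j$ tend to $0$ a.e.\ as $\eta\to0$. By dominated convergence they satisfy the required bound when $\eta$ is small.
\end{proof}

From now on $m=n+1$. We will reach this target dimension by a random projection.

\begin{lemma}\label{gauss}
Let $G:\C^{m'}\to\C^m$ be a matrix with independent standard complex Gaussian entries, and let $v,v'\in\C^{m'}$ be unit vectors with $\eta^2:=1-|\ip v{v'}|^2>0$. If $m<p<2m$, then
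\[
\EE\big(|Gv|^{-p}|Gv'|^{-p}\big)\leq C_{m,p}\,(\eta^2)^{m-p}.
\]
\end{lemma}

\begin{proof}
Write $v'=cv+\eta v''$, where $\eta>0$ and $v''$ is a unit vector orthogonal to $v$. Then $Gv$ and $Gv''$ are independent standard Gaussian vectors in $\C^m$. Since $p<2m$, we have $\EE|\zeta+\eta Gv''|^{-p}\lesssim(|\zeta|+\eta)^{-p}$ for $\zeta\in\C^m$. Since $|c|^2+\eta^2=1$, we also have $|c\zeta|+\eta\gtrsim\min\{1,|\zeta|+\eta\}$. Conditioning on $Gv$, we bound the expectation by a constant times
\[
1+\int_{\C^m}|\zeta|^{-p}(|\zeta|+\eta)^{-p}\,d\zeta\lesssim\eta^{2m-2p}.
\]
The integral converges because $p<2m<2p$.
\end{proof}

Let $\Pc_N$ be the set of homogeneous polynomial maps $\C^n\to\C^m$ of degree $N$ that vanish only at $0$. For a smooth map $v:\C^n\setminus\{0\}\to\C^m\setminus\{0\}$ we write
\[
W_v=\frac{2|z|\,|\db v|}{|v|},\qquad\|W_v\|_{s,j}=\Big(\int_j^{j+1}\!\!\int_SW_v(e^{-t}\om)^s\,d\sigma\,dt\Big)^{1/s}.
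\]

\begin{prop}\label{block}
Let $4n<q<\infty$. There are $s>2n$ and $\beta>1$ with the following property. For every large $N$ there are $P_N\in\Pc_N$, $Q_{N+1}\in\Pc_{N+1}$ and a smooth map $v_N:\C^n\setminus\{0\}\to\C^m\setminus\{0\}$ such that
\[
v_N=P_N\ \text{ for }|z|\geq1,\qquad v_N=Q_{N+1}\ \text{ for }|z|\leq e^{-N},\qquad\sum_j\|W_{v_N}\|_{s,j}^q\lesssim N^{-\beta}.
\]
Here and in the proof, constants depend only on $n$ and $q$.
\end{prop}

\begin{proof}
Choose $\la\in(0,1)$ with $(1-\la)q>4n$. Put $s_1=2n+1$, and take $s_0\in(m,2n)$ so close to $2n$ that the number $s$ defined by
\[
\frac1s=\frac{1-\la}{s_0}+\frac\la{s_1}
\]
exceeds $2n$. Then $\gamma:=(1-\la)q/(2s_0)>1$. Choose $\delta>0$ so small that $\beta:=\gamma(1-2\delta)-q\delta>1$. Let $p_j$, $w_j$, $T$ and $N'$ be given by Proposition~\ref{polys}, and let $L=N-N'\geq N/2$.

\emph{Step 1: a map with many components.} Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Treating $t$ and $z$ for the moment as independent variables, define
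\[
\tau_j(t,z)=\big(1-\chi(t-j),\ \chi(t-j)\,e^jz\big)\in\C^{1+n},\qquad U(t,z)=z^{\otimes L}\otimes\big(p_j(z)\,\tau_j(t,z)\big)_{j=0}^{T-1}.
\]
The map $U$ takes values in some $\C^{m'}$ and is holomorphic in $z$. For $t\leq0$ it is independent of $t$ and homogeneous of degree $N$. For $t\geq T$ it is independent of $t$ and homogeneous of degree $N+1$. Let $\dot U$ be its partial derivative in $t$ at fixed $z$.

Now set $z=e^{-t}\om$. Then $|\tau_l|\gtrsim\min\{1,e^{l-t}\}$, so $U\neq0$. If $j\leq t\leq j+1$ with $0\leq j<T$, only $\tau_j$ contributes to $\dot U$, and
\[
|\dot U|\lesssim|z|^N|p_j(\om)|,\qquad|U|\gtrsim|z|^N\max_le^{-|j-l|}|p_l(\om)| .
\]
Hence $|\dot U|\lesssim w_j(\om)|U|$ there.

\emph{Step 2: projection.} Let $G$ be as in Lemma~\ref{gauss}, and put $v(z)=GU(-\log|z|,z)$. The pairs $(G,z)$ with $z\neq0$ and $v(z)=0$ form a smooth manifold of real dimension $2mm'-2m+2n<2mm'$. Its projection to the space of matrices is a null set. So almost surely $v$ has no zero in $\C^n\setminus\{0\}$.

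Since $|\db\log|z||=1/(2|z|)$, we have $W_v=|G\dot U|/|GU|$. This vanishes for $t\notin[0,T]$, and for $j\leq t\leq j+1$,
\[
W_v\lesssim w_j(\om)Z(z),\qquad Z=\frac{|G\dot U|/|\dot U|}{|GU|/|U|},
\]
where $Z=0$ if $\dot U=0$. Otherwise the numerator and denominator of $Z$ are norms of standard Gaussian vectors in $\C^m$. Such a norm has finite moments of every order greater than $-2m$. As $s_1<2m$, H\"older's inequality gives $\EE Z^{s_1}\lesssim1$. Using $w_j\leq1$ and $T\leq N$, we get
\begin{equation}\label{first}
\EE\sum_j\|W_v\|_{s_1,j}^{s_1}\lesssim N^\delta .
\end{equation}

Next let $z'=e^{-t'}\om'$ be a second point, and put $y=1-|\ip\om{\om'}|^2$. Because of the factor $z^{\otimes L}$, the unit vectors $U/|U|$ at $z$ and $z'$ satisfy
\[
\eta^2\geq1-(1-y)^L\gtrsim\min\{1,Ly\}
\]
in the notation of Lemma~\ref{gauss}. Fix $p\in(s_0,2n)$. That lemma and H\"older's inequality give
\[
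\EE\big(Z(z)^{s_0}Z(z')^{s_0}\big)\lesssim\min\{1,Ly\}^{(m-p)s_0/p}\leq1+(Ly)^{m-p}1_{\{Ly<1\}} .
\]
For fixed $\om$ we have $\sigma\{\om':y<x\}=x^{n-1}$ for $0\leq x\leq1$. Since $p-m<n-1$, the last term has integral $\lesssim L^{1-n}\lesssim1/N$ in $\om'$. Therefore
\begin{equation}\label{second}
\EE\sum_j\|W_v\|_{s_0,j}^{2s_0}\lesssim\sum_{j<T}\int_Sw_j\,d\sigma\,\Big(\int_Sw_j\,d\sigma+\frac1N\Big)\lesssim N^{-1+2\delta}.
\end{equation}

\emph{Step 3: interpolation.} By Markov's inequality there is a $G$ for which $v$ has no zero in $\C^n\setminus\{0\}$ and both sums in \eqref{first} and \eqref{second} are at most three times their expectations. Let $v_N=v$ for this $G$. By H\"older's inequality,
\[
\sum_j\|W_v\|_{s,j}^q\leq\max_j\|W_v\|_{s_1,j}^{\la q}\,\Big(\sum_j\|W_v\|_{s_0,j}^{2s_0}\Big)^\gamma\lesssim N^{q\delta-\gamma(1-2\delta)}=N^{-\beta}.
\]
For $|z|\geq1$ and for $|z|\leq e^{-N}$, the map $v_N$ is a homogeneous polynomial map, of degree $N$ and $N+1$ respectively. These maps lie in $\Pc_N$ and $\Pc_{N+1}$ because $v_N$ has no zero.
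\end{proof}

It remains to join the maps $v_N$. This costs almost nothing if it is done slowly.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We may assume that $q<\infty$ and, adding zero components, that $m=n+1$. Take $v_N$, $P_N$ and $Q_{N+1}$ from Proposition~\ref{block} for $N\geq N_0$, and put $Q_{N_0}=P_{N_0}$.

The set of $\zeta\in\C$ with $(1-\zeta)Q_N+\zeta P_N\notin\Pc_N$ is the projection of an algebraic subset of $\C\times\PP^{n-1}$. It is therefore algebraic, and since it omits $0$ and $1$ it is finite. Hence there is a smooth path $\Pi_N(x,\cdot)\in\Pc_N$, $x\in\R$, equal to $Q_N$ for $x\leq1$ and to $P_N$ for $x\geq2$.

Let $\Lambda_N$ be positive integers, to be chosen. Starting from $t_{N_0}=0$ and $c_{N_0}=1$, put
\[
t_N'=t_N+2\Lambda_N,\qquad t_{N+1}=t_N'+N,\qquad c_{N+1}=c_Ne^{t_N'} .
\]
With $t=-\log|z|$, define $u=P_{N_0}$ for $t\leq0$, $u(0)=0$, and
\[
u(z)=\begin{cases}
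c_N\,\Pi_N\big((t-t_N)/\Lambda_N,\,z\big),&t_N\leq t\leq t_N',\\[3pt]
c_N\,e^{-Nt_N'}\,v_N\big(e^{t_N'}z\big),&t_N'\leq t\leq t_{N+1}.
\end{cases}
\]
Both formulas agree with $c_NP_N$ to infinite order at $t=t_N'$. The second equals $c_{N+1}Q_{N+1}$ for $t\geq t_{N+1}$, so it remains valid up to $t=t_{N+1}+\Lambda_{N+1}$. Thus $u$ is smooth and has no zero in $\C^n\setminus\{0\}$.

By compactness and homogeneity there is a constant $C_N$, depending only on $\Pi_N$ and $v_N$, such that
\begin{align*}
W_u&\leq C_N/\Lambda_N&&\text{for }t_N\leq t\leq t_N',\\
|\nabla^ku|&\leq C_Nc_N|z|^{N-k}&&\text{for }t_N+\Lambda_N\leq t\leq t_{N+1}+\Lambda_{N+1},\quad0\leq k\leq N .
\end{align*}
The number $c_N$ depends only on the $\Lambda_l$ with $l<N$. We can therefore choose the $\Lambda_N$ successively so large that
\[
2\Lambda_N(C_N/\Lambda_N)^q\leq N^{-2},\qquad C_Nc_Ne^{-\Lambda_N}\leq1 .
\]
The second condition gives $|\nabla^ku|\leq|z|^{N-k-1}$ in the range displayed above. Hence every derivative of $u$ decays faster than any power of $|z|$. So $u\in C^\infty(\C^n)$, and $u$ is flat at $0$. Since $t_N$ and $t_N'$ are integers, the first condition and Proposition~\ref{block} show that $\epsilon_j:=\|W_u\|_{s,j}$ satisfies
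\[
\sum_{j\geq0}\epsilon_j^q\lesssim\sum_N\big(N^{-2}+N^{-\beta}\big)<\infty .
\]

Let $V=|\db u|/|u|=W_u/(2|z|)$. It vanishes for $|z|\geq1$, and $\|V\|_{L^s(A_j)}\approx e^{j(1-d/s)}\epsilon_j$. Let $y_l=|B(0,e^{-l})|$ for $l\geq0$. By Chebyshev's inequality, $V^*(2y_l)\leq y_l^{-1/s}\|V\|_{L^s(\{|z|>e^{-l}\})}$. Hence
\[
y_l^{1/d}\,V^*(2y_l)\lesssim\sum_{0\leq j<l}e^{-(l-j)(1-d/s)}\epsilon_j .
\]
Since $s>d$, the right side is in $\ell^q$ by Young's inequality. As $V^*$ is nonincreasing, this proves that $V\in L^{d,q}(\C^n)$.
\end{proof}

\begin{rem}
The $L^{2n,\infty}$ norm of this potential on $B(0,r)$ tends to $0$ with $r$. So when $m\geq n+1$, no smallness condition in $L^{2n,\infty}$ implies SUCP. Also, for each $a>0$ the example has $\theta_j\lesssim\epsilon_j^s$, and hence $(\theta_j)\in\ell^{q/2n}$. Since $q>4n$ is arbitrary, the space $\ell^2$ in \eqref{theta} cannot be replaced by $\ell^p$ for any $p>2$.
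\end{rem}

\end{document}
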